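\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}

\title{A level set approach to the improved Moser--Trudinger inequality
with mean value zero and to its extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 46E35, 26D10.}
\footnotetext{\emph{Key words and phrases}: Moser--Trudinger inequality,
extremal functions, distribution function, monotonicity formula, truncation.}}

\begin{abstract}
Consider a smooth bounded domain $\Om\subset\R^n$, $n\ge2$, and a number
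$\alpha\ge0$ smaller than the infimum of $\|\na u\|_n^n/\|u\|_n^n$ over
functions with mean value zero. V.~H.~Nguyen showed by blow-up analysis that the
critical Moser--Trudinger functional is bounded, and has a maximizer, on the set
of functions with mean value zero and $\|\na u\|_n^n-\alpha\|u\|_n^n\le1$. We
give a short proof of both statements, for all such $n$ and $\alpha$. It uses no
partial differential equation and assumes no earlier Moser--Trudinger
inequality. The main tool is a quantity which is monotone along the level sets
of any Sobolev function. It shows that if a maximizing sequence lost
compactness, then a smooth truncation of one of its own members, once
normalized, would exceed the supremum.
\end{abstract}

\section{Introduction}

Throughout the paper $n\ge2$, $\Om\subset\R^n$ is a smooth bounded domain, and
$\omega_{n-1}$ is the area of the unit sphere of $\R^n$. The classical
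Moser--Trudinger inequality is the bound
\begin{equation}\label{eq:MT}
\sup_{u\in W^{1,n}_0(\Om),\ \|\na u\|_n\le1}\int_\Om
e^{\alpha_n|u|^{\frac n{n-1}}}dx<\infty,
\qquad \alpha_n=n\omega_{n-1}^{\frac1{n-1}}.
\end{equation}
Exponential integrability goes back to Yudovich \cite{Yud}, Pohozaev \cite{Poh}
and Trudinger \cite{Tru}, and the best exponent $\alpha_n$ to Moser \cite{Mos}.

When no boundary condition is imposed, one works in
\[
\mathcal H=\Big\{u\in W^{1,n}(\Om):\int_\Om u\,dx=0\Big\},
\]
and the best exponent drops to $\beta_n=n(\omega_{n-1}/2)^{1/(n-1)}$. The
inequality
\begin{equation}\label{eq:Cianchi}
\sup_{u\in\mathcal H,\ \|\na u\|_n\le1}\int_\Om
e^{\beta_n|u|^{\frac n{n-1}}}dx<\infty
\end{equation}
is due to Chang and Yang \cite{CY} in the plane, to Leckband \cite{Lec} on
balls, and to Cianchi \cite{Cia} in general. Yang \cite{Yang} showed that it has
extremal functions. For $n=2$ it was strengthened by Lu and Yang \cite{LY} and by
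Ng\^o and Nguyen \cite{NN}, in analogy with the improvements of \eqref{eq:MT}
found by Adimurthi and Druet \cite{AD} and by Tintarev \cite{Tin}.

Nguyen \cite{Ng} extended the result of \cite{NN} to every dimension. Put
\[
\lambda_1(\Om)=\inf\{\|\na u\|_n^n:u\in\mathcal H,\ \|u\|_n=1\},\qquad
\|u\|_{1,\alpha}^n=\|\na u\|_n^n-\alpha\|u\|_n^n .
\]
The purpose of this paper is to give an elementary proof of the two main
theorems of \cite{Ng}. The first is the inequality itself.

\begin{theorem}[Nguyen]\label{Main1}
If $0\le\alpha<\lambda_1(\Om)$, then
\begin{equation}\label{eq:main}
S:=\sup_{u\in\mathcal H,\ \|u\|_{1,\alpha}\le1}\int_\Om
e^{\beta_n|u|^{\frac n{n-1}}}dx<\infty .
\end{equation}
\end{theorem}

The second provides an extremal function.

\begin{theorem}[Nguyen]\label{Main2}
If $0\le\alpha<\lambda_1(\Om)$, then the supremum in \eqref{eq:main} is achieved
by some $u^*\in\mathcal H$ with $\|u^*\|_{1,\alpha}=1$.
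\end{theorem}

Extremal functions for \eqref{eq:MT} were obtained by Carleson and Chang
\cite{CC} on balls, and by Flucher \cite{Flu} and Lin \cite{Lin} on general
domains. The proof in \cite{Ng} follows the blow-up method of Y.~Li \cite{Li}
and Yang \cite{Yang}. It needs \eqref{eq:Cianchi}, a concentration--compactness
principle, subcritical maximizers, regularity theory for the $n$-Laplacian, the
classification of entire solutions of a Liouville equation, the expansion of a
nonlinear Green function at a boundary point, and a capacity estimate. The
shorter arguments that we know of concern other settings. On closed manifolds,
Y.~Li \cite{Li2} replaced the capacity estimate by the theorem of \cite{CC}. Iula
and Mancini \cite{IM} simplified the concentration bound of \cite{CC} on the
disk. Recently J.~Li and Sun \cite{LS} derived \eqref{eq:MT}, and its extremal
functions on balls, from a dual variational principle.

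Our proof uses none of the ingredients of \cite{Ng} listed above. Apart from
textbook facts (the chain rule, and the compact embeddings
$W^{1,n}(\Om)\subset L^r(\Om)$ for $r<\infty$), we quote only the isoperimetric
inequality, in the form \cite{FF}
\begin{equation}\label{eq:iso}
\alpha_n\int_{\R^n}|v|^{\frac n{n-1}}dx\le
\Big(\int_{\R^n}|\na v|\,dx\Big)^{\frac n{n-1}},\qquad v\in W^{1,1}(\R^n).
\end{equation}
To a function $w$ we attach a nonincreasing function $\Psi(t)$, built from the
volume of $\{|w|>t\}$ and the energy in $\{|w|\le t\}$. It takes over the role of
the regular part of the Green function. If compactness fails, then $S$ is
asymptotically at most $|\Om|+e^{\gamma_n+\Psi(T)}$, where $\gamma_n$ is a
constant, $w$ is a multiple of a member of a maximizing sequence, and $T$ is
large. By monotonicity nothing is lost on passing to a lower level, and a smooth
truncation of $w$ at that level gives a strictly larger value.

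Several steps adapt known ideas. Lemma \ref{Sobolev} is a functional version of
the asymptotically sharp relative isoperimetric inequality of \cite{Cia}, and we
differentiate along level sets as in Talenti \cite{Tal}. Proposition
\ref{apriori} combines the truncation estimates of \cite{BBGGPV} with a
normalization like the one in \cite[Lemma 3.5]{Ng}. In Section 3, the
one-dimensional lemma, the stopping level and the linearization above that level
come from \cite{CC} (see also \cite{IM}). We prove the lemma by an entropy
argument, a device familiar from Onofri's inequality \cite{CL} and used also in
\cite{LS}. In Section 4 the profile is the usual Liouville bubble in a
logarithmic variable, and the strict gain comes from the region where the test
function is small, as in \cite{Li,Ng}. Flucher and Lin compose one-dimensional
profiles with a Green function. What is new, to our knowledge, is that the
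monotonicity of $\Psi$ allows the maximizing sequence itself to replace the Green
function.

Section 2 contains the monotonicity formula and an a priori bound. In Section 3
we bound the functional along a noncompact maximizing sequence, and in Section 4
we construct a function that does better. Theorems \ref{Main1} and \ref{Main2}
are deduced in Section 5.

\section{Level set estimates}

We fix $0\le\alpha<\lambda_1(\Om)$ and write
\[
q=\frac n{n-1},\qquad a=\beta_n^{1-n}\alpha,\qquad
Q(u)=\beta_n^{1-n}\|u\|_{1,\alpha}^n,\qquad J(u)=\int_\Om e^{|u|^q}dx .
\]
Note that $q-1=q/n=1/(n-1)$. Since $Q(\beta_n^{1/q}u)=\|u\|_{1,\alpha}^n$, we have
\[
S=\sup\{J(u):u\in\mathcal H,\ Q(u)\le1\}\in(|\Om|,\infty].
\]
The definition of $\lambda_1=\lambda_1(\Om)$ gives
\begin{equation}\label{eq:coercive}
\|u\|_{1,\alpha}^n\ge(1-\alpha/\lambda_1)\|\na u\|_n^n
\ge(\lambda_1-\alpha)\|u\|_n^n,\qquad u\in\mathcal H.
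\end{equation}
The mean value of $v$ over $\Om$ is denoted by $\bar v$. Unless we say otherwise,
$C$ and $c$ are positive constants depending only on $\Om$ and $\alpha$.

For $w\in W^{1,n}(\Om)$ and $t\in\R$, let
\[
\mu(t)=|\{|w|>t\}|,\qquad E(t)=\beta_n^{1-n}\int_{\{|w|\le t\}}|\na w|^n dx .
\]
Both functions are monotone and right continuous, and
$Q(w)=E(\infty)-a\|w\|_n^n$. The monotonicity formula is the following.

\begin{proposition}\label{monotone}
There are $K>0$ and $0<m_0<1$, depending only on $\Om$, with the following
property. Given $w\in W^{1,n}(\Om)$, define on the interval
$I=\{t>0:0<\mu(t)\le m_0\}$ the functions
\begin{equation}\label{eq:Psi}
\sigma(t)=-\ln\mu(t)-2nK\mu(t)^{\frac1{2n}},\qquad
\Psi(t)=qt-\sigma(t)-\frac{E(t)-a\|w\|_n^n}{n-1}.
\end{equation}
Then $\sigma$ is nonnegative and nondecreasing,
\begin{gather}
E'(t)\,\sigma'(t)^{n-1}\ge1\quad\text{for a.e. }t\in I,\label{eq:diff}\\
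t-s\le(E(t)-E(s))^{1/n}(\sigma(t)-\sigma(s))^{1/q}
\quad\text{for }s\le t\text{ in }I,\label{eq:int}
\end{gather}
and $\Psi$ is nonincreasing on $I$.
\end{proposition}

The proof rests on a Sobolev inequality for functions with small support.

\begin{lemma}\label{Sobolev}
There are $K>0$ and $0<m_0<1$, depending only on $\Om$, such that
\[
\beta_n\|v\|_q^q\le\big(1+Km^{\frac1{2n}}\big)\|\na v\|_1^q
\]
whenever $0<m\le m_0$, $v\in W^{1,1}(\Om)$ and $|\{v\ne0\}|\le m$.
\end{lemma}

\begin{proof}
By even reflection, \eqref{eq:iso} holds on a half-space with the constant
$2^{1-q}\alpha_n=\beta_n$. We claim that if $r$ is small and $v\in W^{1,1}(\Om)$
vanishes outside a closed ball of radius $r$, then
\begin{equation}\label{eq:local}
\beta_n^{1/q}\|v\|_q\le(1+Cr)\|\na v\|_1 .
\end{equation}
If the ball misses $\partial\Om$, this follows from \eqref{eq:iso}. Otherwise we
take a point of $\partial\Om$ in the ball as the origin and rotate the axes, so
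that in $B_{3r}(0)$ the domain is given by $x_n>g(x')$ with $|\na g|\le Cr$. The
map $(x',x_n)\mapsto(x',x_n-g(x'))$ preserves volume and changes the length of
gradients by a factor at most $1+Cr$. So \eqref{eq:local} follows from the
half-space inequality.

Rescaling a periodic partition of unity of $\R^n$, we get smooth $\eta_i\ge0$,
each supported in a ball of radius $r$, with $\sum\eta_i=1$ and
$\sum|\na\eta_i|\le C/r$. For $v$ as in the statement, apply \eqref{eq:local} to
each $\eta_iv$ and sum. Since $\|v\|_1\le m^{1/n}\|v\|_q$, this gives
\[
\beta_n^{1/q}\|v\|_q\le(1+Cr)\|\na v\|_1+Cr^{-1}m^{1/n}\|v\|_q .
\]
Take $r=m^{1/(2n)}$. If $m_0$ is small, the last term can be absorbed on the
left, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{monotone}]
Take $K$ and $m_0$ from Lemma \ref{Sobolev}. The function
$m\mapsto-\ln m-2nKm^{1/(2n)}$ is decreasing, and after reducing $m_0$ it is
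nonnegative on $(0,m_0]$. This proves the assertion on $\sigma$.

For $t\in I$ and $h>0$, apply the lemma to $v=\min\{(|w|-t)_+,h\}$ with
$m=\mu(t)$, and estimate $\|\na v\|_1$ by H\"older's inequality on
$\{t<|w|\le t+h\}$. The factor $\beta_n$ cancels, and we get
\[
h^q\mu(t+h)\le\big(1+K\mu(t)^{\frac1{2n}}\big)
\big(E(t+h)-E(t)\big)^{q-1}\big(\mu(t)-\mu(t+h)\big).
\]
Divide by $h^q$ and let $h\to0$. As $\sigma'=-(1+K\mu^{1/(2n)})\mu'/\mu$ a.e., we
obtain \eqref{eq:diff}.

The integral of the derivative of a nondecreasing function is at most its
increment. Hence \eqref{eq:int} follows by integrating
$1\le(E')^{1/n}(\sigma')^{1/q}$ and using H\"older's inequality. By Young's
inequality, \eqref{eq:int} implies
\[
q(t-s)\le\frac{E(t)-E(s)}{n-1}+\sigma(t)-\sigma(s),
\]
that is, $\Psi(t)\le\Psi(s)$.
\end{proof}

We call $(w,T)$ an \emph{admissible pair} if
\[
w\in\mathcal H,\qquad T\in I,\qquad Q(w)\le T .
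\]
The symbols $\mu,E,I,\sigma,\Psi$ always refer to the function $w$ of the pair.
A lower bound for $\Psi(T)$ controls $w$, however large $T$ may be.

\begin{proposition}\label{apriori}
Let $(w,T)$ be an admissible pair.
\begin{itemize}
\item[\rm(i)] If $A\ge1$ and $\Psi(T)\ge-A$, then $\|w\|_{4n}\le CA$, and
\begin{equation}\label{eq:growth}
E(t)\le a\|w\|_n^n+n(t+A)\qquad\text{for }t\ge t_0:=m_0^{-1/n}\|w\|_n .
\end{equation}
\item[\rm(ii)] In all cases $\Psi(T)\le C$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Chebyshev's inequality gives $\mu(t_0)\le m_0$. If $t_0\le t\le T$, then
$t\in I$, and \eqref{eq:growth} follows from $\Psi(t)\ge-A$ and $\sigma(t)\ge0$.
If $t>T$, it follows from $E(t)-a\|w\|_n^n\le Q(w)\le T$.

Let $R=\max\{\|w\|_n,A\}$ and $z=w/R$. For $k\ge m_0^{-1/n}$ let
$z_k=\max\{-k,\min\{z,k\}\}$. Then $\|z_k\|_n\le1$, and \eqref{eq:growth} with
$t=kR$ gives
\begin{equation}\label{eq:zk}
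\|\na z_k\|_n^n\le\alpha+CkR^{1-n}\le Ck .
\end{equation}
With $r=5nq$, the embedding $W^{1,n}(\Om)\subset L^r(\Om)$ yields
\[
|\{|z|>k\}|\le k^{-r}\|z_k\|_r^r\le Ck^{-r+r/n}=Ck^{-5n}.
\]
Therefore $\|z\|_{4n}\le C$, that is, $\|w\|_{4n}\le CR$.

It remains to bound $R$ when $R=\|w\|_n$. In that case $\|z\|_n=1$. From
$|z-z_k|\le z^2/k$ we get $\|z-z_k\|_n\le C/k$, and then $|\bar z_k|\le C/k$
because $\bar z=0$. For large $k$, the definition of $\lambda_1$ and
\eqref{eq:zk} give
\[
\lambda_1(1-C/k)^n\le\lambda_1\|z_k-\bar z_k\|_n^n\le\|\na z_k\|_n^n
\le\alpha+CkR^{1-n}.
\]
Fix $k=k(\Om,\alpha)$ so that the left side is at least $(\lambda_1+\alpha)/2$.
Then $R\le C$.

(ii) We may assume $\Psi(T)\ge-1$, so that $\|w\|_n\le C$ by (i). Since
$\min\{t_0,T\}\in I$,
\[
\Psi(T)\le\Psi(\min\{t_0,T\})\le qt_0+\frac{a\|w\|_n^n}{n-1}\le C.\qedhere
\]
\end{proof}

\section{Asymptotic behavior of maximizing sequences}

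In this section we bound $S$ in terms of $\Psi$ when compactness fails. Set
\begin{equation}\label{eq:gamma}
\gamma_n=\int_0^1\ln\frac{y^{1/n}}{1-y^{1/n}}\,dy
=-\frac1n-\int_0^1\ln(1-y^{1/n})\,dy .
\end{equation}
This is the Carleson--Chang constant $1+\frac12+\dots+\frac1{n-1}$, but its value
will not be needed.

\begin{proposition}\label{upper}
Either $S$ is finite and attained, or there are admissible pairs $(w_j,T_j)$ with
$T_j\to\infty$ whose functions $\Psi_j$ satisfy
\begin{equation}\label{eq:upper}
S\le|\Om|+\liminf_{j\to\infty}e^{\gamma_n+\Psi_j(T_j)} .
\end{equation}
\end{proposition}

We first prove a form of the one-dimensional lemma of \cite{CC}.

\begin{lemma}\label{oneD}
Let $0<M<\infty$, and let $s:[0,M]\to\R$ be nondecreasing, with $s(0)=0$ and
$s'>0$ a.e. Then for every $\kappa>0$,
\[
\ln\int_0^Mq\kappa\,e^{q\kappa h-s(h)}dh\le
\gamma_n+\frac{\kappa^n}{n-1}\int_0^M s'(h)^{1-n}dh .
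\]
\end{lemma}

\begin{proof}
Rescaling $h$, we may assume $\kappa=1$. Let $Z$ be the integral on the left, and
put
\[
\rho(h)=\frac qZe^{qh-s(h)},\qquad y(h)=\int_h^M\rho,\qquad
g=y^{1/q}-y=y^{1/q}(1-y^{1/n}).
\]
Thus $y$ decreases from $1$ to $0$, and $g>0$ on $(0,M)$. By Fubini's theorem,
$\int h\rho=\int y$ and $\int s\rho\ge\int s'y$, all integrals being over $(0,M)$.
By Young's inequality, $s'y\ge qy^{1/q}-(s')^{1-n}/(n-1)$. Integrating the
identity $\ln Z=qh-s+\ln(q/\rho)$ against $\rho$, we find
\[
\ln Z\le\frac1{n-1}\int(s')^{1-n}+\int\Big(\rho\ln\frac q\rho-qg\Big).
\]
The inequality $\ln x\le x-1$ with $x=qg/\rho$ bounds the last integrand by
$-\rho(1+\ln g)$. Since $y'=-\rho$, the last integral is at most
\[
-1-\int_0^1\ln\big(y^{1/q}(1-y^{1/n})\big)dy=\gamma_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Take $u_j\in\mathcal H$ with $Q(u_j)\le1$ and $J(u_j)\to S$. By
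\eqref{eq:coercive} we may assume that $u_j\to u_0$ weakly in $W^{1,n}(\Om)$,
strongly in $L^n(\Om)$ and a.e. Then $u_0\in\mathcal H$ and $Q(u_0)\le1$. For
$j\ge0$ we have
\[
J(u_j)=|\Om|+\int_0^\infty F_j(\tau)\,d\tau,\qquad
F_j(\tau)=e^\tau|\{|u_j|^q>\tau\}|\le e^\tau|\Om|,
\]
and $F_j\to F_0$ outside a countable set.

\medskip\noindent\emph{Step 1: the stopping level.}
Suppose that for some $k\ge1$ and infinitely many $j$ we have
$F_j(\tau)<\tau^{-2}$ for all $\tau\ge k$. Then dominated convergence gives
$S=J(u_0)<\infty$, which is the first alternative.

Otherwise, for each $k\ge1$ and all large $j$ there is $\tau\ge k$ with
$F_j(\tau)\ge\tau^{-2}$. Also $\int_0^kF_j\to\int_0^kF_0$ for each $k$. After
passing to a subsequence and relabeling, we may therefore assume that
$\int_0^jF_j\le\int_0^jF_0+1/j$ and that
\[
T_j=\min\{\tau\ge j:F_j(\tau)\ge\tau^{-2}\}
\]
is defined. The minimum exists because $F_j$ is right continuous. It follows that
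\begin{equation}\label{eq:below}
\int_0^{T_j}F_j\,d\tau\le\int_0^jF_0\,d\tau+\frac2j .
\end{equation}
Put $w_j=T_j^{1/n}u_j$. From now on $j$ is large, and we write $(w,T)$ for
$(w_j,T_j)$. We have $Q(w)\le T$ and
\begin{equation}\label{eq:muF}
\mu(t)=|\{|u_j|^q>T(t/T)^q\}|,\qquad t>0.
\end{equation}
In particular $\mu(T)\ge e^{-T}T^{-2}$, while $\mu(T)\to0$ by Chebyshev's
inequality. So $(w,T)$ is admissible, and $\sigma(T)\le-\ln\mu(T)\le T+2\ln T$.

\medskip\noindent\emph{Step 2: the levels below $T$.}
Let $D=E(\infty)-E(T)\ge0$. Since $E(T)-a\|w\|_n^n=Q(w)-D\le T-D$,
\begin{equation}\label{eq:PsiT}
\Psi(T)\ge T-\sigma(T)+\frac D{n-1}\ge-2\ln T+\frac D{n-1}.
\end{equation}
Proposition \ref{apriori}(ii) now gives $D\le C\ln T$, and Proposition
\ref{apriori}(i) with $A=2\ln T$ gives $\|u_j\|_n\le CT^{-1/n}\ln T\to0$. Hence
$u_0=0$ and $F_0=0$, so the left side of \eqref{eq:below} tends to zero.

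\medskip\noindent\emph{Step 3: the levels above $T$.}
Substitute $\tau=T(1+h/T)^q$ with $h\ge0$. Then $d\tau/dh\le qe^{qh/T}$, and
$F_j(\tau)=e^\tau\mu(T+h)$ by \eqref{eq:muF}. Only those $h$ with $T+h\in I$
contribute. For them, put $s(h)=\sigma(T+h)-\sigma(T)$. As $1<q\le2$, we have
$(1+x)^q\le1+qx+x^q$ for $x\ge0$. Together with \eqref{eq:int}, this gives
\[
\tau\le T+qh+T^{1-q}h^q\le T+qh+(D/T)^{q-1}s(h).
\]
Let $\kappa=1+1/T$ and $\theta=1-(D/T)^{q-1}>0$. Using $\mu\le e^{-\sigma}$, we
obtain
\begin{align*}
\int_T^\infty F_j\,d\tau
&\le e^{T-\sigma(T)}\int_{\{h\ge0:\,T+h\in I\}}q\,e^{q\kappa h-\theta s(h)}dh\\
&\le\exp\Big(T-\sigma(T)+\gamma_n+\frac{\kappa^n\theta^{1-n}D}{n-1}\Big).
\end{align*}
In the second line we applied Lemma \ref{oneD} to $\theta s$ on each $[0,M]$ with
$T+M\in I$, and used $\int_0^M(s')^{1-n}\le D$, which follows from
\eqref{eq:diff}. Since $D\le C\ln T$,
\[
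(\kappa^n\theta^{1-n}-1)D=O\big(T^{1-q}(\ln T)^q\big)\to0 .
\]
The first inequality in \eqref{eq:PsiT} therefore yields
$\int_T^\infty F_j\,d\tau\le e^{\gamma_n+\Psi(T)+o(1)}$. With Step 2, this proves
\eqref{eq:upper}.
\end{proof}

\section{Test function estimates}

We now show that the bound in \eqref{eq:upper} is exceeded by a fixed amount.

\begin{proposition}\label{lower}
For every $A\ge1$ there are $\delta>0$ and $T_*>0$ such that
\[
S\ge|\Om|+e^{\gamma_n+\Psi(T)}+\delta
\]
for every admissible pair $(w,T)$ with $T\ge T_*$ and $\Psi(T)\ge-A$.
\end{proposition}

\begin{proof}
In this proof the constants, including those in $O(\cdot)$, may also depend on
$A$, but not on $(w,T)$. Proposition \ref{apriori} gives
\begin{equation}\label{eq:bounds}
\|w\|_{4n}\le C,\qquad \mu(t)\le Ct^{-4n},\qquad E(t)\le C(1+t)\qquad(t>0).
\end{equation}
Hence there is a constant $t_1\ge1$ with $\mu(t_1)\le m_0$. Let $L>t_1$ be a
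parameter, large in terms of $\Om,\alpha,A$ only, and assume $T\ge3L$. Then
$[t_1,3L]\subset I$, and Proposition \ref{monotone} gives
\begin{equation}\label{eq:mono}
\Psi(t)\ge\Psi(T)\ge-A\qquad\text{for }t_1\le t\le3L .
\end{equation}

For $t\in\R$ define
\[
b(t)=\frac1{1+e^{(t-2L)/(n-1)}},\qquad B(t)=\int_0^tb,\qquad
\rho=-(b^n)'=qb^n(1-b).
\]
Then $\rho$ is a probability density on $\R$, and
$\rho(t)\le qe^{-|t-2L|/(n-1)}$. From $(n-1)(\ln b)'=b-1$ and $b(0)<1$ we get
$B(t)-t\ge(n-1)\ln b(t)$, so that
\begin{equation}\label{eq:profile}
qb\,e^{q(B(t)-t)}\ge qb^{n+1}=\rho\,\frac b{1-b}.
\end{equation}
The test function will be a multiple of
\[
\phi=v-\bar v\in\mathcal H,\qquad\text{where }v=\operatorname{sgn}(w)B(|w|).
\]

\medskip\noindent\emph{Step 1: the energy of $\phi$.}
We have $|v-w|\le e^{-L/(n-1)}|w|$ where $|w|\le L$, and
$|v-w|\le|w|\le L^{-2}|w|^3$ elsewhere. Thus $\|v-w\|_n=O(L^{-2})$ by
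\eqref{eq:bounds}. As $\bar w=0$, it follows that
\[
\bar v=O(L^{-2}),\qquad\|\phi\|_n^n=\|w\|_n^n+O(L^{-2}).
\]
Since $|\na\phi|^n=|\na w|^n\int_{|w|}^\infty\rho\,dt$, Fubini's theorem and
\eqref{eq:bounds} give
\[
P:=\beta_n^{1-n}\|\na\phi\|_n^n=\int_\R\rho E\,dt\le CL .
\]
Consequently
\begin{equation}\label{eq:N}
N:=Q(\phi)=P-a\|w\|_n^n+O(L^{-2})\le CL .
\end{equation}

\medskip\noindent\emph{Step 2: the set $\{|w|\le L\}$.}
By \eqref{eq:mono} we have $\sigma(t_1)\le C$, and so $\mu(t_1)\ge c$. For large
$L$ the set $\{t_1<|w|\le L\}$ thus has measure at least $c/2$, and on this set
$|\phi|\ge B(1)-|\bar v|\ge1/2$. In particular $N>0$ by \eqref{eq:coercive}. Put
$u=N^{-1/n}\phi$, so that $u\in\mathcal H$ and $Q(u)=1$. From $e^x\ge1+x$,
\eqref{eq:bounds} and \eqref{eq:N} we get
\begin{equation}\label{eq:low}
\int_{\{|w|\le L\}}e^{|u|^q}dx\ge|\Om|-\mu(L)+cN^{-\frac1{n-1}}
\ge|\Om|+cL^{-\frac1{n-1}}-CL^{-2}.
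\end{equation}

\medskip\noindent\emph{Step 3: the set $\{|w|>L\}$.}
Young's inequality gives $q|\phi|=q|u|N^{1/n}\le|u|^q+N/(n-1)$. Hence
\begin{align*}
\int_{\{|w|>L\}}e^{|u|^q}dx
&\ge e^{-q|\bar v|-\frac N{n-1}}\int_{\{|w|>L\}}e^{qB(|w|)}dx\\
&\ge e^{-q|\bar v|-\frac N{n-1}}\int_L^{3L}qb(t)e^{qB(t)}\mu(t)\,dt .
\end{align*}
For $L\le t\le3L$ we have $\mu(t)^{1/(2n)}\le CL^{-2}$, so \eqref{eq:Psi} and
\eqref{eq:mono} yield
\[
\ln\mu(t)\ge\Psi(T)-qt+\frac{E(t)-a\|w\|_n^n}{n-1}-CL^{-2}.
\]
We insert this bound and use \eqref{eq:profile} and \eqref{eq:N}. The terms
$a\|w\|_n^n$ cancel, and we are left with
\[
\int_{\{|w|>L\}}e^{|u|^q}dx\ge e^{\Psi(T)-CL^{-2}}\int_L^{3L}\rho\,e^{X}dt,
\qquad X=\ln\frac b{1-b}+\frac{E-P}{n-1}.
\]
Now $\int_\R\rho\,(E-P)\,dt=0$, so the substitution $y=b^n$ and \eqref{eq:gamma}
show that $\int_\R\rho X\,dt=\gamma_n$. Moreover $|X(t)|\le C(L+|t|)$ on $\R$,
because $\ln\frac b{1-b}=\frac{2L-t}{n-1}$. By the convexity of the exponential
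and the exponential decay of $\rho$ away from $2L$,
\[
\int_L^{3L}\rho\,e^Xdt\ge e^{\gamma_n}\int_L^{3L}\rho\,(1+X-\gamma_n)\,dt
\ge e^{\gamma_n}(1-CL^{-2}).
\]
Since $\Psi(T)\le C$, we conclude that
\begin{equation}\label{eq:high}
\int_{\{|w|>L\}}e^{|u|^q}dx\ge e^{\gamma_n+\Psi(T)}-CL^{-2}.
\end{equation}

Adding \eqref{eq:low} and \eqref{eq:high} gives
\[
S\ge J(u)\ge|\Om|+e^{\gamma_n+\Psi(T)}+cL^{-\frac1{n-1}}-CL^{-2}.
\]
Fix $L$ so large that $\delta:=cL^{-1/(n-1)}-CL^{-2}>0$, and take $T_*=3L$.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{Main1}]
In the first alternative of Proposition \ref{upper} there is nothing to prove. In
the second, Proposition \ref{apriori}(ii) gives $\Psi_j(T_j)\le C$, so $S<\infty$
by \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Suppose that $S$ is not attained, and let $(w_j,T_j)$ be the pairs given by
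Proposition \ref{upper}. As $S>|\Om|$, \eqref{eq:upper} shows that
$\Psi_j(T_j)\ge-A$ for some $A\ge1$ and all large $j$. Since $T_j\to\infty$,
Proposition \ref{lower} gives $\delta>0$ such that
\[
|\Om|+e^{\gamma_n+\Psi_j(T_j)}\le S-\delta\qquad\text{for all large }j .
\]
This contradicts \eqref{eq:upper}, because $S$ is finite.

Hence the supremum in \eqref{eq:main} is attained at some $u^*\in\mathcal H$ with
$\|u^*\|_{1,\alpha}\le1$, and $u^*\ne0$ since $S>|\Om|$. If
$\|u^*\|_{1,\alpha}<1$, then $u^*/\|u^*\|_{1,\alpha}$ would give a larger
integral. Therefore $\|u^*\|_{1,\alpha}=1$.
\end{proof}

\end{document}
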